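\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\Lambda}
\newcommand{\rr}{\mathbf{r}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[]{Comparing realization space models with one triangular determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gouveia, Macchia and Wiebe proved that the nonzero real part of the slack
variety of a polytope or cone, up to column scaling, is birationally equivalent
to its Grassmannian model. In this paper we derive their theorem from the
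determinant of a single triangular matrix. The proof is self-contained, uses no
convexity, and gives an isomorphism. We also give a short proof by hand of their
principal application, the non-realizability of a prismatoid of Criado and
Santos, using eight of its $94$ facets.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The realizations of a combinatorial polytope form a semialgebraic set which, by
the universality theorems of Mn\"ev and Richter-Gebert, can be arbitrarily
complicated \cite{RG96}. A good choice of coordinates on this set is therefore
valuable. The \emph{Grassmannian model} records a realization by the maximal
minors of its homogenized vertex coordinates. The \emph{slack model} of Gouveia,
Macchia, Thomas and Wiebe \cite{GMTW} records the values of the facet
inequalities at the vertices.

Gouveia, Macchia and Wiebe showed that the algebraic relaxations of these two
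models are birationally equivalent \cite[Theorem~4.7]{GMW}. Their proof has three
stages. First, the column space map is shown to be well defined by appealing to
a rank theorem \cite[Theorem~3.2]{GMTW} and to the argument that the rows of a
slack matrix realize the cone \cite[Theorem~14]{GGKPRT}. Next, a change of basis
argument shows that this map is injective up to scaling
\cite[Proposition~4.8]{GMW}. Finally, a matrix factorization identifies its
inverse \cite[Lemma~4.9]{GMW}. Brandt and Wiebe \cite{BW} had earlier related
the corresponding models for matroids.

Here we replace these stages by one identity. A flag of faces is known to
produce a triangular submatrix of the slack matrix \cite[Lemma~3.1]{GMTW}. We
observe that this submatrix stays triangular when its last row is replaced by
\emph{any} row. Its determinant, as a function of that row, is then both a list
of Pl\"ucker coordinates and a multiple of a slack column. The rank, the
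Pl\"ucker conditions, the injectivity and the inverse can all be read off from
this. The two maps are those of \cite{GMW}, and the proportionality of slack
columns and Pl\"ucker coordinates also appears in \cite{BW} and
\cite[Section~4]{GMWlp}. Our contribution is to obtain it directly from the zero
pattern and to deduce everything else from it.

As an application of their equivalence, the authors of \cite{GMW} showed by a
computer calculation that prismatoid \#1963 of Criado and Santos \cite{CS} is not
realizable. Computer searches for polynomial certificates later settled all four
smallest prismatoids \cite{Pf,GMWlp}, and Chen and Wiebe \cite{CW} recently
settled the whole collection. For \#1963 we give a direct geometric argument,
which compares two columns of the slack matrix in two ways.

{\bf Organization of the paper.} Section~\ref{sec:grass} defines the
Grassmannian model. Section~\ref{sec:slack} defines the slack model and proves
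the equivalence (Theorem~\ref{thm:main}). It then shows that no generality is
lost by our convention for spanning sets of facets
(Proposition~\ref{prop:other}). Section~\ref{sec:prismatoid}, which is
independent of the rest, treats the prismatoid.

\section{The Grassmannian model}\label{sec:grass}

Let $K$ be an abstract $(d+1)$-dimensional cone with $f$ facets and with extreme
rays labeled by $[v]=\{1,\dots,v\}$. For instance, $K$ may be the cone $P^h$ over
an abstract $d$-polytope $P$. We identify each face with its set of rays. We do
not assume that $K$ is realizable, and we use only two properties of its face
lattice: every proper face is an intersection of facets, and every facet $F$
lies in a \emph{flag} of faces
\[
\emptyset=G_0\subsetneq G_1\subsetneq\dots\subsetneq G_d=F\subsetneq[v].
\]

\begin{definition}\label{def:basis}
A \emph{facet basis} of $F$ is a tuple $B=(b_1,\dots,b_d)$ with
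$b_k\in G_k\setminus G_{k-1}$ for some such flag. Adjoining a ray $i\notin F$
gives a \emph{facet extension} $(B,i)$.
\end{definition}

In \cite{GMW}, facet extensions are built from $d$ rays that ``span'' a facet.
Definition~\ref{def:basis} is how the same authors make this combinatorial in
\cite[Section~2]{GMWlp}. Other choices are covered in Section~\ref{ssec:other}.

Write $\rho(X)$ for the column space of a matrix $X$. Let $\LL\subseteq\RR^v$ be
a subspace of dimension $d+1$, and let the columns of $X$ be a basis of $\LL$.
For a $(d+1)$-tuple $J$ of rays, the \emph{Pl\"ucker coordinate} $p_\LL(J)$ is the
determinant of the rows $J$ of $X$, taken in the given order. A change of basis
multiplies all these numbers by the same nonzero scalar.

\begin{definition}\label{def:gr}
The \emph{Grassmannian of $K$} is the set $Gr(K)$ of all $\LL\in Gr(d+1,v)$ such
that $p_\LL(J)=0$ whenever $J$ lies in a facet, and $p_\LL(J)\ne0$ whenever $J$
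is a facet extension.
\end{definition}

\section{The slack model}\label{sec:slack}

Consider matrices $S$ with rows indexed by rays and columns indexed by facets.
We say that $S$ has the \emph{slack pattern} if $S_{i,F}=0$ exactly when $i\in F$.
The \emph{slack ideal} $I_K$ is obtained from the ideal of $(d+2)$-minors of the
generic matrix with this pattern by saturating with respect to the product of
the variables. Saturation does not affect points whose coordinates are all
nonzero, so the nonzero real part of the slack variety is
\[
\VV(I_K)^*=\{S\in\RR^{v\times f}: S\text{ has the slack pattern and }
\operatorname{rank}S\le d+1\}.
\]
As in \cite{BW}, we mod out column scaling by viewing each column as a point of
projective space. This makes $\VV(I_K)^*/(\RR^*)^f$ a locally closed subvariety
of $(\RR\PP^{v-1})^f$. If $K=P^h$, then $P$ and $K$ have the same slack pattern,
so $I_P=I_K$.

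\subsection{Slack matrices from the Grassmannian}

Fix a facet basis $B_F$ for each facet $F$, and for $\LL\in Gr(K)$ let
\[
\Phi(\LL)=\big[\,p_\LL(B_F,i)\,\big]_{i,F}.
\]
Up to the signs of its columns, this is the map $\mathbf{GrV}$ of \cite{GMW}.

\begin{theorem}\label{thm:main}
The maps
\[
\rho:\VV(I_K)^*/(\RR^*)^f\to Gr(K)
\qquad\text{and}\qquad
\Phi:Gr(K)\to\VV(I_K)^*/(\RR^*)^f
\]
are mutually inverse regular maps. In particular, the two spaces are
birationally equivalent. If $K=P^h$, the same holds with $\VV(I_P)^*$ in place of
$\VV(I_K)^*$.
\end{theorem}

Write $S[J;C]$ for the submatrix of $S$ with rows $J$ and columns $C$.

\begin{lemma}\label{lem:triangle}
For each facet basis $B$ of a facet $F$ there is a tuple of facets
$C=(H_1,\dots,H_d,F)$ such that every $S$ with the slack pattern satisfies
\begin{equation}\label{eq:key}
\det S[(B,i);C]=c\,S_{i,F}\qquad\text{for all }i\in[v],
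\end{equation}
where $c=S_{b_1,H_1}\cdots S_{b_d,H_d}\neq0$.
\end{lemma}

\begin{proof}
Since $G_{k-1}$ is an intersection of facets, some facet $H_k$ contains $G_{k-1}$
but not $b_k$. Then $H_k$ contains $b_1,\dots,b_{k-1}$, and $F$ contains all of
$B$. So $S[(B,i);C]$ is lower triangular, with diagonal
$S_{b_1,H_1},\dots,S_{b_d,H_d},S_{i,F}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S\in\VV(I_K)^*$ and $\LL=\rho(S)$. Take any facet $F$, any facet basis $B$ of
$F$, and $C$ as in the lemma. By \eqref{eq:key} with $i\notin F$, the $d+1$ columns
$C$ are independent. As $\operatorname{rank}S\le d+1$, they are a basis of $\LL$.
In this basis, \eqref{eq:key} reads
\[
p_\LL(B,i)=c\,S_{i,F},
\]
which is nonzero for $i\notin F$. Also $p_\LL(J)=0$ for $J$ in $F$, because the
last column of $S[J;C]$ is zero. Hence $\LL\in Gr(K)$, and taking $B=B_F$ shows
that $\Phi(\LL)=S$ up to column scaling.

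Conversely, let $\LL=\rho(X)\in Gr(K)$. By Definition~\ref{def:gr}, $\Phi(\LL)$ has
the slack pattern. Since $p_\LL(B_F,i)$ is a linear function of the $i$th row of
$X$, every column of $\Phi(\LL)$ lies in $\LL$. Hence $\Phi(\LL)\in\VV(I_K)^*$. By
the first paragraph its column space has dimension $d+1$, so it equals $\LL$.

Both maps are regular: the entries of $\Phi(\LL)$ are Pl\"ucker coordinates of
$\LL$, and the Pl\"ucker coordinates of $\rho(S)$ are the minors $\det S[J;C]$ for
one fixed $C$. The last assertion holds because $I_P=I_K$.
\end{proof}

\begin{example}
Let $P$ be a pentagon with facets $12,23,34,45,51$. For $F=12$ and $B=(1,2)$ we
may take $C=(34,51,12)$. Then \eqref{eq:key} is the identity
\[
\det\begin{bmatrix}
S_{1,34}&0&0\\
S_{2,34}&S_{2,51}&0\\
S_{i,34}&S_{i,51}&S_{i,12}
\end{bmatrix}
=S_{1,34}\,S_{2,51}\cdot S_{i,12}.
\]
\end{example}

\begin{remark}
The signs of the entries play no role, and the proof is valid over any field.
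Proposition~4.8 of \cite{GMW}, which says that the column space determines
$S$ up to scaling, is now a consequence of the theorem instead of a step in
its proof.
\end{remark}

\subsection{Other spanning sets}\label{ssec:other}

This subsection is not needed for Theorem~\ref{thm:main}. Its purpose is to
compare the possible meanings of ``span''. Some convention is necessary, since
$d$ rays may span a facet in one realization and not in another.

\begin{example}
Let $P$ be the pyramid over a regular octahedron, so $d=4$. The four vertices on
an equator of the base are coplanar. After a small generic perturbation of the
base within its hyperplane they span the base, and the combinatorial type is
unchanged. If these four vertices were counted as a spanning set, the column
space of the original slack matrix would not lie in $Gr(K)$.
\end{example}

For each facet $F$, let $\BB_F$ be an arbitrary nonempty family of $d$-tuples of
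rays of $F$. Define $Gr_\BB(K)$ as in Definition~\ref{def:gr}, with these tuples
in place of the facet bases. Let $U_\BB\subseteq\VV(I_K)^*/(\RR^*)^f$ be the
Zariski open set on which each of these tuples indexes linearly independent
rows.

\begin{proposition}\label{prop:other}
The map $\rho$ restricts to an isomorphism $U_\BB\to Gr_\BB(K)$, whose inverse is
$\Phi$ formed with any choice of $B_F\in\BB_F$. Moreover, $Gr_\BB(K)$ is
birationally equivalent to $\VV(I_K)^*/(\RR^*)^f$ if and only if $U_\BB$ is dense.
\end{proposition}

\begin{proof}
The second paragraph of the proof of Theorem~\ref{thm:main} applies unchanged
with $B_F\in\BB_F$. It shows that each $\LL\in Gr_\BB(K)$ is the column space of
$\Phi(\LL)\in\VV(I_K)^*$. Now let $S\in\VV(I_K)^*$ and $B\in\BB_F$, and take $C$
from Lemma~\ref{lem:triangle} for some facet basis of $F$. Expanding along the
last column gives
\[
p_{\rho(S)}(B,i)=\det S[B;(H_1,\dots,H_d)]\cdot S_{i,F}.
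\]
The columns $C$ span $\rho(S)$ and the last one vanishes on $B$, so the first
factor is nonzero exactly when the rows $B$ of $S$ are independent. Thus
$\rho(S)\in Gr_\BB(K)$ if and only if $S\in U_\BB$, and the first claim follows
from Theorem~\ref{thm:main}.

If $U_\BB$ is dense, this isomorphism is a birational equivalence. Otherwise
$U_\BB$ misses an irreducible component, so it has fewer components than the
whole space, and the two cannot be birationally equivalent.
\end{proof}

Hence Theorem~\ref{thm:main} yields \cite[Theorem~4.7]{GMW} under every
convention for spanning sets for which that statement is true.

\section{A non-realizable prismatoid}\label{sec:prismatoid}

We label the vertices of prismatoid \#1963 by $0,\dots,13$, as in the last example
of \cite[Section~6]{GMW}. The facets listed there include
\begin{gather}
A=\{0,1,2,3,4,5,6\},\qquad H=\{0,1,2,3,10\},\label{eq:f1}\\
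\{0,1,3,4,11\},\qquad\{0,1,3,7,11\},\qquad\{0,1,3,7,12\},\label{eq:f2}\\
\{0,2,4,5,12\},\qquad\{0,2,4,7,12\},\qquad\{0,2,5,7,12\}.\label{eq:f3}
\end{gather}
We use the standard fact that the faces of a $5$-polytope containing a given
$2$-face form the face lattice of a convex polygon, its \emph{face figure}. The
cone over this polygon is the image of the cone over the polytope modulo the
linear span of the face (see \cite[Lecture~2]{Z95}).

\begin{theorem}\label{thm:prismatoid}
No convex $5$-polytope has the eight sets \eqref{eq:f1}--\eqref{eq:f3} among the
vertex sets of its facets. In particular, prismatoid \#1963 is not realizable.
\end{theorem}

\begin{proof}
Suppose there is such a polytope, with homogenized vertices $\rr_i\in\RR^6$. Let
$a_i$ and $h_i$ be the slacks of vertex $i$ in the facets $A$ and $H$. These are
linear functions of $\rr_i$. The seven facets other than $A$ are simplices.

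Consider the face figure of the triangle $\{0,1,3\}$, and write $j$ for its vertex
$\{0,1,3,j\}$. The facets \eqref{eq:f1} and \eqref{eq:f2} are edges of this
polygon, and they show that $10,2,4,11,7,12$ are consecutive vertices. The edges
$A$ and $H$ meet at the vertex $2$. The ratio $a/h$ is constant on each ray from
that vertex, and it increases strictly as the ray turns from $A$ towards $H$. By
convexity the ray passes through $4,11,7,12$ in this order, so
\begin{equation}\label{eq:slope}
a_7/h_7<a_{12}/h_{12}.
\end{equation}

Next, the facet $\{0,2,4,5,12\}$ and the vertex $7$ give a basis of $\RR^6$, so we
can write
\[
\rr_1=c_0\rr_0+c_2\rr_2+c_4\rr_4+c_5\rr_5+c_7\rr_7-t\,\rr_{12}.
\]
For each $j\in\{4,5,7\}$, one facet in \eqref{eq:f3} contains every basis vector
except $\rr_j$, and it does not contain $\rr_1$. Taking slacks in that facet gives
$c_j>0$. Taking slacks in $A$ and in $H$ now gives
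\[
t\,a_{12}=c_7a_7>0,\qquad t\,h_{12}=c_4h_4+c_5h_5+c_7h_7>c_7h_7>0.
\]
Dividing, we get $a_{12}/h_{12}<a_7/h_7$, which contradicts \eqref{eq:slope}.
\end{proof}

\begin{remark}
Ordering the vertices of the face figure is a geometric form of the sign
propagation used in \cite{GMW,Pf,GMWlp}. We do not claim that the obstruction
above is inequivalent to all of the certificates in \cite{Pf,GMWlp,CW}. Its
advantage is that it can be checked from the eight displayed facets alone,
without orienting the sphere or expanding any determinant.
\end{remark}

\end{document}
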